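\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pa}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newenvironment{assumption}{\begin{quote}\itshape}{\end{quote}}

\newcommand{\bG}{\mathbf{G}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\pH}{{}^{\mathrm{p}}\!H}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
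\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\Green}{Green}
\DeclareMathOperator{\eu}{eu}

\title{Restricting Deligne--Lusztig Characters to Parabolic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite reductive group in characteristic $p$. Liu and Prasad have conjectured that the restriction of a uniform character of $G$ to a maximal unipotent subgroup, or to its product with a maximal split torus, is a signed sum of induced characters like those arising from a principal series. We prove such a formula with rational coefficients, for all $G$ and all $p$, and extend it to every parabolic subgroup. For $G$ itself it characterises the uniform functions in terms of monomial characters. For a Deligne--Lusztig character on a maximal unipotent subgroup, the denominators are powers of $p$. Examples show that denominators cannot always be avoided, and that the subgroups occurring for the principal series do not suffice.
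\end{abstract}

\section{Introduction}

\begin{pa}
Let $\bG$ be a connected reductive group over $\overline{\mathbb{F}}_p$ and let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure on $\bG$. Algebraic groups are printed in bold, and ordinary type indicates $F$-fixed points, so that $G=\bG^F$. We fix an $F$-stable Borel subgroup $\bB=\bT_0\bU$, where $\bT_0$ is an $F$-stable maximal torus and $\bU$ is the unipotent radical. Let $W$ be the Weyl group of $\bT_0$ and let $\mathbf{S}$ be the maximal split subtorus of $\bT_0$. Class functions take values in $\Ql$, with $\ell\neq p$. A class function on $G$ is \emph{uniform} if it lies in the span of the Deligne--Lusztig characters $R_{\bT}^{\bG}(\theta)$ of \cite{DL76}.
\end{pa}

\begin{pa}
The character $R_{\bT_0}^{\bG}(\theta)$ is induced from $B$, and the Bruhat decomposition gives
\[
\Res^G_B R_{\bT_0}^{\bG}(\theta)=\sum_{w\in W^F}\Ind_{T_0(U\cap{}^wU)}^B({}^w\theta).
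\]
For a general torus there is no such argument. The Mackey formula for Lusztig induction, now known in all cases \cite{Cot26}, describes Lusztig restriction and not ordinary restriction. In \cite[\S10]{LP26} Liu and Prasad conjecture that, in a suitable Grothendieck group and up to signs, the restrictions of a uniform representation to $U$ and to $SU$ nevertheless resemble those of a principal series. They treat general linear groups, show that the property is inherited by parabolic induction, and reduce the question to elliptic Green functions \cite[\S9, \S11]{LP26}. They also point out that no ``geometric lemma'' is known for restricting a Deligne--Lusztig character to a parabolic subgroup. We study the question in the following form. The wording is ours.
\end{pa}

\begin{prob}\label{prob}
Let $f$ be a uniform function and let $\Sigma\leqslant T_0$, for instance $\Sigma=\{1\}$ or $\Sigma=S$. Is $\Res^G_{\Sigma U}f$ a linear combination of characters $\Ind_{\Sigma N}^{\Sigma U}(\theta)$, where $\theta\in\Irr(\Sigma)$ and $\bN\leqslant\bU$ is an $F$-stable subgroup which is a product of root subgroups?
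\end{prob}

\begin{pa}\label{pa:split}
Let $\bT$ be an $F$-stable maximal torus and let $V(\bT)$ be the real vector space spanned by its cocharacters. On $V(\bT)$ we have $F=q\delta$ with $\delta$ of finite order. Writing $\bX_\alpha$ for the root subgroups with respect to $\bT$, we attach to $\xi\in V(\bT)$ the groups
\[
\bP_\xi=\langle\bT,\bX_\alpha\mid\alpha(\xi)\geqslant0\rangle,\qquad
\bU_\xi=\prod_{\alpha(\xi)>1}\bX_\alpha .
\]
The first is parabolic, and the second is a normal unipotent subgroup of it. We call $(\bT,\xi)$ a \emph{split pair} if $\delta\xi=\xi$. Both groups are then $F$-stable. Our main result is the following (see Theorems \ref{thm:parabolic} and \ref{thm:borel}).
\end{pa}

\begin{thm*}
Let $f$ be a uniform function on $G$.
\begin{enumerate}
\item[(a)] If $\bP$ is an $F$-stable parabolic subgroup, then $\Res^G_Pf$ is a linear combination of the characters $\Ind_{T(U_\xi\cap P)}^P(\theta)$, where $(\bT,\xi)$ is a split pair with $\bT\leqslant\bP$ and $\theta\in\Irr(T)$. For $\bP=\bG$ this property characterises the uniform functions.
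\item[(b)] Problem \ref{prob} has a positive answer, with $\bN=\bU_\xi\cap\bU$ for split pairs $(\bT_0,\xi)$. If $f$ is a Deligne--Lusztig character, the coefficients may be taken in $\mathbb{Z}[1/(p|\Sigma|)]$.
\end{enumerate}
If $f$ is a virtual character, the coefficients in both parts may be taken in $\mathbb{Q}$.
\end{thm*}

\begin{pa}
No hypothesis is made on $p$, on $q$ or on the centre of $\bG$. Section \ref{sec:examples} shows that two natural strengthenings of (b) are false. One cannot make do with the subgroups $\bU\cap{}^w\bU$, even for split groups. Nor can one always take integer coefficients: when $p=2$ this fails whatever subgroups are allowed. We do not decide whether integer coefficients suffice for large $p$, and we do not treat the conjectures of \cite{LP26} over local fields.
\end{pa}

\begin{pa}
The theorem is deduced from a statement about Green functions (Theorem \ref{thm:green}). Their span has a basis consisting of functions which count the rational conjugates of a subgroup $\bU_\xi$ containing a given element. Our method has a parallel in Taylor's evaluation of character sheaves at unipotent elements \cite{Tay14}. There an identity between functions is proved by decomposing a complex on the unipotent variety under its endomorphism algebra and following the Frobenius through the decomposition. The multiplicities are controlled by the subalgebra attached to a stabiliser in a relative Weyl group. We work with a larger complex, built from all the $\bU_\xi$ at once. Its endomorphism algebra has a subalgebra for each dominant point of $V(\bT_0)$, and we show that these subalgebras tell the simple summands apart.
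\end{pa}

\begin{rem}
Several ingredients have antecedents. The fibres of the maps in Section \ref{sec:complexes} are nilpotent Hessenberg varieties, which go back to \cite{DLP88}. The Lie algebra analogue of Corollary \ref{cor:springer} is due to Precup and Sommers \cite{PS22}. In large characteristic, Lusztig \cite{Lus95} and Lusztig--Yun \cite{LY17} generate Grothendieck groups of sheaves on graded Lie algebras by induced complexes. For split groups in large characteristic, the spanning assertion of Theorem \ref{thm:green} is close to their results. Their proofs use $\mathfrak{sl}_2$-triples and the Fourier transform, which we must avoid in order to reach all $p$. Algebras like that of Section \ref{sec:algebra}, with bases given by straight paths, occur in work of Webster \cite{Web16} and W.~Liu \cite{Liu23}. Finally, the nearest point argument of Section \ref{sec:separating} is modelled on the Langlands classification. Running it in two opposite directions adapts the argument of Evens and Mirkovi\'c \cite{EM97} for the linear independence of characters of graded Hecke algebras.
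\end{rem}

\section{Conventions}

\subsection{Complexes}

\begin{pa}
Complexes on $\bG$ are objects of the $\Ql$-constructible derived category, equivariant for conjugation. A complex $K$ is \emph{semisimple} if it is a finite sum of shifts of simple perverse sheaves. The \emph{multiplicity} of a simple perverse sheaf $A$ in such a complex is $\sum_n\dim\Hom(A,\pH^nK)$. We say that $A$ \emph{occurs} in $K$ if this number is positive. An isomorphism $\phi:F^*K\to K$ has the characteristic function
\[
\chi_{K,\phi}(g)=\sum_i(-1)^i\Tr(\phi,\mathscr{H}^i_gK)\qquad(g\in G).
\]
\end{pa}

\subsection{Class Functions}

\begin{pa}
The Green function $Q_{\bT}^{\bG}$ agrees with $R_{\bT}^{\bG}(\theta)$ on unipotent elements and is zero elsewhere. It takes integer values. Let $\Green(G)$ be the span of these functions. By their orthogonality \cite[Theorem 6.9]{DL76}, its dimension is the number of $F$-conjugacy classes of $W$, which is $|\Irr(W)^F|$.

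For semisimple $s\in G$ put $\bH_s=C^\circ_{\bG}(s)$. This group contains all unipotent elements of $C_{\bG}(s)$. Given a class function $f$ on $G$, let $d_sf$ be the function on $H_s$ equal to $f(su)$ at a unipotent element $u$ and to $0$ elsewhere.
\end{pa}

\begin{lem}\label{lem:uniform}
A class function $f$ is uniform if and only if $d_sf\in\Green(H_s)$ for all semisimple $s\in G$. If $f=R_{\bT}^{\bG}(\theta)$, then $d_sf$ is a combination of Green functions whose coefficients are sums of values of $\theta$.
\end{lem}

\begin{proof}
The character formula \cite[Theorem 4.2]{DL76} reads
\[
d_sR_{\bT}^{\bG}(\theta)=\sum_x\theta(x^{-1}sx)\,Q^{\bH_s}_{{}^x\bT},
\]
where $x$ runs over $H_s\backslash\{x\in G\mid x^{-1}sx\in T\}$. This proves necessity and the last statement. For $s\in T$, it also shows that the uniform function $|T|^{-1}\sum_\theta\theta(s)^{-1}R_{\bT}^{\bG}(\theta)$ is supported on elements with semisimple part conjugate to $s$. Its image under $d_s$ is $\sum_{x\in H_s\backslash C_G(s)}Q^{\bH_s}_{{}^x\bT}$. These sums span the $C_G(s)$-invariants of $\Green(H_s)$. As $d_sf$ is always $C_G(s)$-invariant, sufficiency follows.
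\end{proof}

\begin{lem}\label{lem:induce}
Let $\Gamma$ be a finite group with a subgroup $\Sigma\ltimes N$, where $\Sigma$ is an abelian $p'$-group and $N$ is a $p$-group. For $s\in\Sigma$ let $1_{sN}=|\Sigma|^{-1}\sum_{\theta\in\Irr(\Sigma)}\theta(s)^{-1}\theta$ be the indicator function of $sN$ in $\Sigma N$. Then $\Ind_{\Sigma N}^\Gamma(1_{sN})$ is supported on elements whose $p'$-part is conjugate to $s$. For every $p$-element $u\in C_\Gamma(s)$,
\[
\Ind_{\Sigma N}^\Gamma(1_{sN})(su)=|\Sigma|^{-1}\Ind_{C_N(s)}^{C_\Gamma(s)}(1)(u).
\]
\end{lem}

\begin{proof}
By the Schur--Zassenhaus theorem, the $p'$-part of an element of $sN$ is $N$-conjugate to $s$. This gives the support. It also shows that $\{x\in\Gamma\mid x^{-1}sux\in sN\}$ equals $YN$, where $Y=\{y\in C_\Gamma(s)\mid y^{-1}uy\in C_N(s)\}$. This set has $|Y||N|/|C_N(s)|$ elements, and we divide by $|\Sigma||N|$.
\end{proof}

\subsection{Walls and Regions}

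\begin{pa}
Let $\Phi$ be the root system of $\bT_0$, with the positive roots determined by $\bB$. Give $V=V(\bT_0)$ an inner product invariant under $W$ and $\delta$. A \emph{wall} is a hyperplane $\{\alpha=0\}$ or $\{\alpha=1\}$ with $\alpha\in\Phi$. A point on no wall is \emph{generic}, and a \emph{region} is a connected component of the set of generic points. The regions are convex and are permuted by $W$ and $\delta$. We write $\alpha(c)>1$, and so on, for an inequality holding on the region $c$. Let $C$ be the closed dominant cone and $\cR$ the finite set of regions inside $C$.

If $(\bT,\xi)$ is a split pair, then $\xi$ is a real cocharacter of a split torus. That torus is $G$-conjugate into $\mathbf{S}$. After applying an element of $W^F$, we see that $\bU_\xi$ is $G$-conjugate to $\bU_{\xi'}$ for some $\xi'$ in the set $C^\delta$ of $\delta$-fixed points of $C$.
\end{pa}

\section{A Family of Complexes on the Unipotent Variety}\label{sec:complexes}

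\begin{pa}
For $\xi\in C$ consider the smooth variety
\[
Y_\xi=\{(g,x\bP_\xi)\in\bG\times\bG/\bP_\xi\mid x^{-1}gx\in\bU_\xi\}.
\]
Its projection to $\bG$ is proper, with image consisting of unipotent elements. Let $K_\xi$ be the direct image of the constant sheaf. It is semisimple by the decomposition theorem \cite{BBD82,BL94}.

If $\xi$ lies in a region $c\in\cR$, then $\bP_\xi=\bB$ and these objects depend only on $c$. We then write $\bU_c$, $Y_c$ and $K_c$. There is one region $c_\infty\in\cR$ with $\bU_{c_\infty}=\bU$, and $K_{c_\infty}$ is the Springer sheaf.
\end{pa}

\begin{lem}\label{lem:parabolic}
For $\xi\in C$ there is a region $c\in\cR$ with $\xi\in\overline{c}$ and $\bU_c=\bU_\xi$. For this region, $K_c\cong K_\xi\otimes H^\bullet(\bP_\xi/\bB)$.
\end{lem}

\begin{proof}
Take the region containing $(1-t)\xi+t^2\rho$, with $\rho$ strictly dominant and $t>0$ small. Then $Y_c\to Y_\xi$ is a fibration with fibre $\bP_\xi/\bB$. The cohomology of the fibre is generated by Chern classes of equivariant line bundles on $Y_c$, so the Leray--Hirsch theorem applies.
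\end{proof}

\begin{pa}\label{pa:modules}
Put $K=\bigoplus_{c\in\cR}K_c$, and let $\mathscr{X}$ be the set of isomorphism classes of simple perverse sheaves occurring in $K$. Consider the graded algebra
\[
\cA=\bigoplus_n\Hom(K,K[n]),
\]
with idempotents $e_c$ projecting onto the $K_c$. For $A\in\mathscr{X}$, the space $L_A=\bigoplus_n\Hom(A,\pH^nK)$ is a finite dimensional graded $\cA$-module. The multiplicity of $A$ in $K_c$ is $\dim e_cL_A$. Since $K$ is semisimple, the map $\cA\to\prod_A\End(L_A)$ is onto. Hence the $L_A$ are simple and pairwise non-isomorphic.

Let $\mathscr{X}^F$ be the set of $A\in\mathscr{X}$ with $F^*A\cong A$. We have $F^*K_{\delta c}\cong K_c$, so
\begin{equation}\label{eq:stable}
\dim e_cL_A=\dim e_{\delta c}L_A\qquad(A\in\mathscr{X}^F).
\end{equation}
\end{pa}

\section{Bases of the Endomorphism Algebra}\label{sec:algebra}

\begin{pa}
Let $\sS=H^\bullet_{\bT_0}(\mathrm{pt})$. We identify it with the symmetric algebra on the characters of $\bT_0$, so that the Euler class of a representation is the product of its weights. Restriction to the point $(1,\bB)$ identifies $H^\bullet_{\bG}(\bG,K_c)=H^\bullet_{\bG}(Y_c)$ with $\sS$. Cup product makes $\sS$ a subalgebra of $e_c\cA e_c$.

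An element $a\in e_c\cA e_{c'}$ induces an $\sS^W$-linear map $\overline{a}:\sS\to\sS$ on equivariant cohomology. By Galois theory we may write uniquely
\[
\overline{a}=\sum_{w\in W}a_w\,w\in\Frac(\sS)\rtimes W.
\]
The \emph{support} of $a$ is the set of $w$ with $a_w\neq0$. For arbitrary regions $c_1$ and $c_2$ put
\[
\varepsilon(c_1,c_2)=\prod_{\alpha(c_1)>1>\alpha(c_2)}\alpha\ \Big/\prod_{\alpha(c_1)>0>\alpha(c_2)}\alpha .
\]
We say that $a\in e_c\cA e_{c'}$ has \emph{leading term} $w$ if $a_w=\varepsilon(c,wc')$ and the support of $a$ lies in the Bruhat interval $\{x\mid x\leqslant w\}$.
\end{pa}

\begin{prop}\label{prop:basis}
Let $c,c'\in\cR$. For each $w\in W$ there is an element $\psi_w\in e_c\cA e_{c'}$ with leading term $w$. For any choice of such elements the following hold.
\begin{enumerate}
\item[(a)] The $\psi_w$ form a basis of $e_c\cA e_{c'}$ as a left $\sS$-module. In particular $a\mapsto\overline{a}$ is injective.
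\item[(b)] If $W'$ is a standard parabolic subgroup, the $\psi_w$ with $w\in W'$ form a basis of the submodule of elements with support in $W'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z=Y_c\times_{\bG}Y_{c'}$. Then $e_c\cA e_{c'}$ is the equivariant Borel--Moore homology of $Z$, and a class $z$ acts on cohomology by $f\mapsto\mathrm{pr}_{1*}(z\cap\mathrm{pr}_2^*f)$. This is the equivariant form of \cite[\S8.6]{CG97}. The relative position of the two Borel subgroups divides $Z$ into the smooth pieces
\[
Z_w\cong\bG\times^{\bB\cap{}^w\bB}(\bU_c\cap{}^w\bU_{c'}).
\]
The equivariant homology of $Z_w$ is even, and is free over $\sS$ on the fundamental class. Hence the classes $[\overline{Z}_w]$ form an $\sS$-basis of $e_c\cA e_{c'}$.

The $\bT_0$-fixed points of $Z$ above $(1,\bB)\in Y_c$ are the points $z_x=(1,\bB,x\bB)$ with $x\in W$. At $z_x$ the class $\mathrm{pr}_2^*f$ restricts to $x(f)$. By the localisation formula \cite[\S4]{Bri97}, the class $[\overline{Z}_w]$ therefore acts as
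\[
\eu(T_{(1,\bB)}Y_c)\sum_{x\in W}m_x\,x,
\]
where $m_x$ is the equivariant multiplicity of $\overline{Z}_w$ at $z_x$. We have $m_x=0$ unless $x\leqslant w$. Also $m_w=\eu(T_{z_w}Z_w)^{-1}$, since $\overline{Z}_w$ is smooth at $z_w$.

The weights of $T_{(1,\bB)}Y_c$ are the negative roots and the roots with $\alpha(c)>1$. The weights of $T_{z_w}Z_w$ are the negative roots, the roots with $\alpha(c)>0>\alpha(wc')$, and the roots exceeding $1$ on both $c$ and $wc'$. The quotient of the two Euler classes is $\varepsilon(c,wc')$. So $[\overline{Z}_w]$ has leading term $w$.

Now let $\Omega\subseteq W$ be closed downwards in the Bruhat order, and suppose that $a=\sum r_w[\overline{Z}_w]$ has support in $\Omega$. Then $r_w=0$ for all $w\notin\Omega$. Indeed, if $w\notin\Omega$ had maximal length subject to $r_w\neq0$, we would have $a_w=r_w\varepsilon(c,wc')\neq0$. Taking $\Omega=\{x\mid x\leqslant w\}$ shows that $\psi_w\in[\overline{Z}_w]+\sum_{x<w}\sS[\overline{Z}_x]$, which gives (a). Taking $\Omega=W'$ gives (b).
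\end{proof}

\begin{lem}\label{lem:product}
Let $c,c',c''\in\cR$ and $w=w_1w_2$ in $W$. Suppose that some segment from a point of $c$ to a point of $wc'$ meets $w_1c''$. If $a\in e_c\cA e_{c''}$ and $b\in e_{c''}\cA e_{c'}$ have leading terms $w_1$ and $w_2$, then $ab$ has leading term $w$.
\end{lem}

\begin{proof}
Roots are monotone along the segment. So for $k\in\{0,1\}$, the set of roots with $\alpha(c)>k>\alpha(wc')$ is the disjoint union of the corresponding sets for the pairs $(c,w_1c'')$ and $(w_1c'',wc')$. For $k=0$ this says that $l(w)=l(w_1)+l(w_2)$. Thus $x_1x_2\leqslant w$ whenever $x_1\leqslant w_1$ and $x_2\leqslant w_2$, with equality only if $x_1=w_1$ and $x_2=w_2$. The coefficient of $w$ in $\overline{ab}$ is
\[
\varepsilon(c,w_1c'')\cdot w_1\bigl(\varepsilon(c'',w_2c')\bigr)=\varepsilon(c,w_1c'')\,\varepsilon(w_1c'',wc')=\varepsilon(c,wc').\qedhere
\]
\end{proof}

\begin{cor}\label{cor:springer}
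Every $A\in\mathscr{X}$ has a non-zero stalk at $1$ and occurs in the Springer sheaf.
\end{cor}

\begin{proof}
The fibre of $Y_c$ over $1$ is $\bG/\bB$, and restriction to it is an isomorphism on equivariant cohomology. By Proposition \ref{prop:basis}, $\cA$ therefore acts faithfully on the equivariant cohomology of the stalk of $K$ at $1$. The projector onto a summand with zero stalk would act as zero, so there is no such summand.

By the generalised Springer correspondence \cite[Theorem 6.5]{Lus84}, $A$ occurs in the complex induced from a cuspidal pair $(\mathcal{O}_0,\mathscr{E}_0)$ of some Levi subgroup. If this subgroup is not a torus, then $\mathcal{O}_0\neq\{1\}$. In that case the intersection complex of $\mathscr{E}_0$ vanishes at $1$, because it is clean \cite{Lus12}. The induced complex then vanishes at $1$ as well, a contradiction.
\end{proof}

\section{Separating the Simple Summands}\label{sec:separating}

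\begin{pa}
For $\beta\in C$ let $\cR_\beta=\{c\in\cR\mid\beta\in\overline{c}\}$ and $e_\beta=\sum_{c\in\cR_\beta}e_c$. The stabiliser $W_\beta$ of $\beta$ is a standard parabolic subgroup. Let $\cA_\beta$ be the subalgebra of $e_\beta\cA e_\beta$ consisting of the elements all of whose components have support in $W_\beta$. It is convenient to allow the further symbol $\beta=*$, with $\cR_*=\cR$, $e_*=1$, $W_*=W$ and $\cA_*=\cA$.

\begin{assumption}
In this section $\cS$ is a fixed non-empty subset of $\mathscr{X}^F$.
\end{assumption}

We say that $\beta$ \emph{separates} $\cS$ if the $\cA_\beta$-modules $e_\beta L_A$, for $A\in\cS$, are not all zero, and the non-zero ones are simple and pairwise non-isomorphic. By \ref{pa:modules}, the symbol $*$ separates $\cS$.
\end{pa}

\begin{pa}\label{pa:step}
Suppose that $\beta_0\in C^\delta\cup\{*\}$ separates $\cS$. If $\beta_0=*$, put $D=V$. Otherwise let $D$ be an open ball centred at $\beta_0$ which meets only walls passing through $\beta_0$. In both cases $D$ is convex and stable under $W_{\beta_0}$ and $\delta$. Moreover:
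\begin{itemize}
\item every generic point of $D$ is $W_{\beta_0}$-conjugate to a point of a region in $\cR_{\beta_0}$;
\item for $\beta\in C\cap D$ we have $\cR_\beta\subseteq\cR_{\beta_0}$ and $W_\beta\leqslant W_{\beta_0}$, so $\cA_\beta\subseteq\cA_{\beta_0}$.
\end{itemize}
Call a region $c\in\cR_{\beta_0}$ \emph{occupied} if $e_cL_A\neq0$ for some $A\in\cS$.
\end{pa}

\begin{lem}\label{lem:step}
Let $z\in D$ be fixed by $W_{\beta_0}$ and $\delta$, and let $d$ be the least distance from $z$ to an occupied region. Suppose that $D$ contains the closed ball of radius $d$ about $z$. If $\beta$ lies in the closure of an occupied region and $\|\beta-z\|=d$, then $\beta\in C^\delta$ and $\beta$ separates $\cS$.
\end{lem}

\begin{proof}
Write $M_A=e_{\beta_0}L_A$ for $A\in\cS$. Let $\mathcal{N}$ be the two-sided ideal of $\cA_{\beta_0}$ generated by the $e_{c''}$, where $c''\in\cR_{\beta_0}$ has distance less than $d$ from $z$. It annihilates every $M_A$. Let $\beta'\in C$ also satisfy $\|\beta'-z\|=d$, and take $c\in\cR_\beta$ and $c'\in\cR_{\beta'}$. We claim that
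\begin{equation}\label{eq:claim}
e_c\cA_{\beta_0}e_{c'}\subseteq
\begin{cases}
\mathcal{N}&\text{if }\beta'\neq\beta,\\
\cA_\beta+\mathcal{N}&\text{if }\beta'=\beta.
\end{cases}
\end{equation}

Let $w\in W_{\beta_0}$ satisfy $w\beta'\neq\beta$. Both points have distance $d$ from $z$, so their midpoint is strictly closer to $z$. Join a point of $c$ near $\beta$ to a point of $wc'$ near $w\beta'$. The segment contains a generic point of $D$ at distance less than $d$ from $z$. This point lies in $w_1c''$ for some $w_1\in W_{\beta_0}$ and $c''\in\cR_{\beta_0}$, and then $e_{c''}\in\mathcal{N}$. By Lemma \ref{lem:product} we may choose $\psi_w$ in $e_c\cA_{\beta_0}e_{c''}\cA_{\beta_0}e_{c'}$, hence in $\mathcal{N}$.

If instead $w\beta'=\beta$, then $\beta'=\beta$ because both points are dominant. So $w\in W_\beta$ and $\psi_w\in\cA_\beta$. Now \eqref{eq:claim} follows from Proposition \ref{prop:basis}(b).

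Choose $A\in\cS$ and $c\in\cR_\beta$ with $e_cM_A\neq0$. By \eqref{eq:stable} we also have $e_{\delta c}M_A\neq0$. As $M_A$ is simple, $e_c\cA_{\beta_0}e_{\delta c}$ does not annihilate it. Applying \eqref{eq:claim} with $\beta'=\delta\beta$ gives $\delta\beta=\beta$.

Multiplication by an idempotent takes distinct simple modules to distinct simple modules, unless it kills them. So the non-zero spaces $e_\beta M_A=e_\beta L_A$ are simple and pairwise non-isomorphic over $e_\beta\cA_{\beta_0}e_\beta$. By \eqref{eq:claim}, this algebra is the sum of $\cA_\beta$ and an ideal which annihilates all of them. They are therefore simple and pairwise non-isomorphic over $\cA_\beta$.
\end{proof}

\begin{prop}\label{prop:separate}
There is a point $\xi\in C^\delta$ such that exactly one member of $\cS$ occurs in $K_\xi$, and its multiplicity is $1$.
\end{prop}

\begin{proof}
Lemma \ref{lem:step}, with $\beta_0=*$ and $z=0$, shows that some point of $C^\delta$ separates $\cS$. Among all such points choose $\xi$ lying on the fewest walls. We first show that $\xi$ lies on no wall $\{\alpha=1\}$.

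Suppose otherwise. Write the intersection of the walls through $\xi$ as $\xi+V_0$, with $V_0$ a linear subspace, and let $v$ be the component of $\xi$ orthogonal to $V_0$. Then $v\neq0$, since $\alpha(\xi)=1$ for some $\alpha$ vanishing on $V_0$. Both $W_\xi$ and $\delta$ fix $\xi$ and stabilise $V_0$, so they fix $v$.

Apply \ref{pa:step} with $\beta_0=\xi$, and let $c$ be an occupied region. Being open, it contains a point $\eta$ with $(\eta-\xi,v)\neq0$. Replacing $v$ by $-v$ if necessary, we may assume that this number is positive. Put $z=\xi+tv$, with $t>0$ so small that $D$ contains the closed ball of radius $\|z-\xi\|$ about $z$. Points of the segment from $\xi$ to $\eta$ close to $\xi$ lie in $c$ and are nearer to $z$ than $\xi$ is. Hence $d<\|z-\xi\|$, and the right side is the distance from $z$ to $\xi+V_0$. Lemma \ref{lem:step} now gives a point $\beta\in C^\delta\cap D$ which separates $\cS$ and is not in $\xi+V_0$. This point lies on fewer walls than $\xi$, a contradiction.

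So every wall through $\xi$ is a root hyperplane, and $\cR_\xi$ consists of a single region $c$. We identify $\cA_\xi$ with a subalgebra of $\End_{\sS^{W_\xi}}(\sS)$ by $a\mapsto\overline{a}$. For a simple reflection $s_\alpha\in W_\xi$ we have $\varepsilon(c,s_\alpha c)=\alpha^{-1}$. As $\overline{\psi}_{s_\alpha}$ maps $1$ into $\sS$, it differs from $\alpha^{-1}(s_\alpha-1)$ by an element of $\sS$. These Demazure operators together with $\sS$ generate $\End_{\sS^{W_\xi}}(\sS)$, see \cite{Dem73}. Hence $\cA_\xi$ is a matrix algebra of size $|W_\xi|$ over $\sS^{W_\xi}$.

Each $e_cL_A$ is graded and finite dimensional, so central elements of positive degree act nilpotently on it. Up to isomorphism $\cA_\xi$ has just one simple module with this property, and its dimension is $|W_\xi|$. Since $\xi$ separates $\cS$, exactly one $A\in\cS$ occurs in $K_c$, and its multiplicity is $|W_\xi|=\dim H^\bullet(\bP_\xi/\bB)$. Now apply Lemma \ref{lem:parabolic}.
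\end{proof}

\section{Rational Structures}

\begin{pa}\label{pa:gamma}
For $\xi\in C^\delta$ the variety $Y_\xi$ is defined over $\mathbb{F}_q$. This gives an isomorphism $\phi_\xi:F^*K_\xi\to K_\xi$. By the trace formula its characteristic function is
\[
\gamma_\xi(g)=\bigl|\{xP_\xi\in G/P_\xi\mid x^{-1}gx\in U_\xi\}\bigr|=[P_\xi:U_\xi]^{-1}\Ind_{U_\xi}^G(1)(g).
\]
Let $\Lambda\subset\Ql^\times$ be the group generated by $q$ and the roots of unity. The eigenvalues of $\phi_\xi$ on the stalk $H^\bullet(\bG/\bP_\xi)$ at $1$ lie in $\Lambda$.
\end{pa}

\begin{pa}\label{pa:green}
We recall two facts about the Springer sheaf. First, $W$ acts on $K_{c_\infty}$, and the simple perverse sheaves occurring in it correspond bijectively to $\Irr(W)$, compatibly with $F$ \cite[Theorem 6.5]{Lus84}. By Corollary \ref{cor:springer} we obtain
\begin{equation}\label{eq:count}
|\mathscr{X}^F|=|\Irr(W)^F|=\dim\Green(G).
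\end{equation}
Second, the Green functions are the characteristic functions of $K_{c_\infty}$ for the isomorphisms obtained by composing the natural one with the elements of $W$. This is due to Lusztig \cite[Theorem 1.14]{Lus90} for large $q$ and to Shoji \cite[Theorem 5.5]{Sho95} in general. The statement without restrictions is recalled in \cite[\S2]{Gec20}, and the twisting by $W$ is described in \cite[\S6]{Tay14}. A power of each twisted operator on the stalk at $1$ is a power of the natural one, so its eigenvalues again lie in $\Lambda$.

\begin{assumption}
For each $A\in\mathscr{X}^F$ we choose $\phi_A:F^*A\to A$ having the eigenvalue $1$ on the stalk at $1$, and we write $\chi_A=\chi_{A,\phi_A}$.
\end{assumption}

\noindent Such a choice is possible because the stalk is non-zero, by Corollary \ref{cor:springer}.
\end{pa}

\begin{lem}\label{lem:trace}
Let $K'$ be a sum of shifts of members of $\mathscr{X}$. Suppose that $\phi:F^*K'\to K'$ is an isomorphism whose eigenvalues on the stalk at $1$ lie in $\Lambda$. Then $\chi_{K',\phi}=\sum_{A\in\mathscr{X}^F}m_A\chi_A$, where $m_A$ is a sum of as many elements of $\Lambda$ as the multiplicity of $A$ in $K'$.
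\end{lem}

\begin{proof}
Write $\pH^nK'=\bigoplus_AM_A^n\otimes A$. The map induced by $\phi$ permutes the isotypic components, and those with $A\notin\mathscr{X}^F$ contribute nothing to the trace. On each of the others it has the form $\tau_A^n\otimes\phi_A$. The stated formula thus holds with $m_A=\sum_n(-1)^n\Tr(\tau_A^n)$.

As $K'$ is semisimple, the stalks of the $\pH^nK'$ are the graded pieces of a $\phi$-stable filtration of the stalk of $K'$. By our choice of $\phi_A$, every eigenvalue of $\tau_A^n$ is then an eigenvalue of $\phi$ at $1$. So it lies in $\Lambda$.
\end{proof}

\begin{thm}\label{thm:green}
Every $\gamma_\xi$ with $\xi\in C^\delta$ lies in $\Green(G)$. There are points $\xi_1,\dots,\xi_n\in C^\delta$ such that $\gamma_{\xi_1},\dots,\gamma_{\xi_n}$ is a basis of $\Green(G)$, and the coordinates of every Green function in this basis lie in $\mathbb{Z}[1/p]$.
\end{thm}

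\begin{proof}
Let $\mathcal{O}$ be the ring generated by $\Lambda$, and let $\mathcal{L}$ be the $\mathcal{O}$-span of the $\chi_A$ with $A\in\mathscr{X}^F$. By Lemma \ref{lem:trace} and \ref{pa:green}, all Green functions lie in $\mathcal{L}$. By \eqref{eq:count}, the $\chi_A$ therefore form a basis of $\Green(G)$. Lemmas \ref{lem:parabolic} and \ref{lem:trace} show that every $\gamma_\xi$ lies in $\mathcal{L}$, which proves the first statement.

Apply Proposition \ref{prop:separate} to $\mathscr{X}^F$, obtaining a point $\xi_1$ and a summand $A_1$. Apply it next to $\mathscr{X}^F\setminus\{A_1\}$, obtaining $\xi_2$ and $A_2$, and continue until $\mathscr{X}^F$ is exhausted. Lemma \ref{lem:trace} gives
\[
\gamma_{\xi_i}\in\Lambda\chi_{A_i}+\sum_{j<i}\mathcal{O}\chi_{A_j}.
\]
The elements of $\Lambda$ are units of $\mathcal{O}$, so the $\gamma_{\xi_i}$ form an $\mathcal{O}$-basis of $\mathcal{L}$. These functions and the Green functions all take integer values. The coordinates of a Green function thus lie in $\mathbb{Q}\cap\mathcal{O}=\mathbb{Z}[1/p]$.
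\end{proof}

\section{Restricting Uniform Functions}

\begin{cor}\label{cor:mackey}
Let $\Gamma$ be a subgroup of $G$ containing $U$. The restriction of a Green function to $\Gamma$ is a linear combination of the characters $\Ind_{\Gamma\cap U_\eta}^\Gamma(1)$, where $(\bT_0,\eta)$ runs over split pairs. If $\Gamma=U$, the coefficients may be taken in $\mathbb{Z}[1/p]$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:green} it suffices to treat $\gamma_\xi$. Each $\Gamma$-orbit on $G/P_\xi$ contains a coset $wP_\xi$ with $w\in W^F$. Put $\eta=w\xi$. The stabiliser of this coset in $\Gamma$ is $\Gamma\cap P_\eta$, and the orbit contributes
\[
[\Gamma\cap P_\eta:\Gamma\cap U_\eta]^{-1}\Ind_{\Gamma\cap U_\eta}^\Gamma(1)
\]
to $\Res^G_\Gamma\gamma_\xi$. When $\Gamma=U$ the index is a power of $p$.
\end{proof}

\begin{pa}\label{pa:descent}
We shall use a simple descent principle. Suppose that a virtual character is a combination of characters with coefficients in a ring $R'$. Suppose also that $R\subseteq R'$ is a subring admitting an $R$-linear retraction $R'\to R$. Applying the retraction to the multiplicity of each irreducible character shows that the coefficients may be chosen in $R$. This applies to $\mathbb{Q}\subset\Ql$, and to $\mathbb{Z}[1/m]\subseteq\mathbb{Z}[\zeta,1/m]$ for a root of unity $\zeta$.
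\end{pa}

\begin{thm}\label{thm:parabolic}
Let $\bP$ be an $F$-stable parabolic subgroup of $\bG$ and let $f$ be uniform. Then $\Res^G_Pf$ is a linear combination of the characters $\Ind_{T(U_\xi\cap P)}^P(\theta)$, where $(\bT,\xi)$ is a split pair with $\bT\leqslant\bP$ and $\theta\in\Irr(T)$. The coefficients may be taken rational if $f$ is a virtual character. Conversely, every $\Ind_{TU_\xi}^G(\theta)$ is uniform.
\end{thm}

\begin{proof}
Let $s\in P$ be semisimple. Let $f_s$ be the class function on $P$ which agrees with $f$ on elements whose semisimple part is $P$-conjugate to $s$, and is zero elsewhere. It suffices to treat each $f_s$.

Put $\bH=\bH_s$. Then $\bP\cap\bH$ is an $F$-stable parabolic subgroup of $\bH$. Choose an $F$-stable Borel subgroup of $\bH$ inside it, with an $F$-stable maximal torus $\bT$. Note that $s\in T$. The unipotent group attached to $\eta\in V(\bT)$ in $\bH$ is $\bU_\eta\cap\bH$. Put $N_\eta=U_\eta\cap P$, so that $N_\eta\cap H=C_{N_\eta}(s)$. Lemma \ref{lem:uniform} and Corollary \ref{cor:mackey}, applied in $\bH$, give
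\[
\Res^H_{P\cap H}d_sf=\sum_\eta c_\eta\Ind_{C_{N_\eta}(s)}^{P\cap H}(1)
\]
for certain split pairs $(\bT,\eta)$. The subgroup $P\cap H$ is normal in $C_P(s)$, and the left side is $C_P(s)$-invariant. Inducing to $C_P(s)$ therefore multiplies it by the index. By Lemma \ref{lem:induce}, $f_s$ is a scalar multiple of $\sum_\eta c_\eta\Ind_{TN_\eta}^P(1_{sN_\eta})$, which has the required form. Rationality follows from \ref{pa:descent}.

For the converse it is enough to consider $\Ind_{TU_\xi}^G(1_{sU_\xi})$ with $s\in T$. By Lemma \ref{lem:induce}, this function is supported on elements with semisimple part conjugate to $s$. Its image under $d_s$ is a multiple of a sum of $C_G(s)$-conjugates of $\Ind_{U_\xi\cap H_s}^{H_s}(1)$. The latter lies in $\Green(H_s)$, by \ref{pa:gamma} and Theorem \ref{thm:green}. Now apply Lemma \ref{lem:uniform}.
\end{proof}

\begin{thm}\label{thm:borel}
Let $\Sigma\leqslant T_0$ and let $f$ be uniform. Then $\Res^G_{\Sigma U}f$ is a linear combination of the characters $\Ind_{\Sigma(U_\xi\cap U)}^{\Sigma U}(\theta)$, where $(\bT_0,\xi)$ is a split pair and $\theta\in\Irr(\Sigma)$. The coefficients may be taken in $\mathbb{Q}$ if $f$ is a virtual character, and in $\mathbb{Z}[1/(p|\Sigma|)]$ if $f$ is a Deligne--Lusztig character.
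\end{thm}

\begin{proof}
By linearity and \ref{pa:descent} we may assume that $f$ is a Deligne--Lusztig character. Let $\zeta$ be a root of unity of order $|G|$, and put $N_\eta=U_\eta\cap U$. For $s\in\Sigma$, the group $\bB\cap\bH_s$ is a Borel subgroup of $\bH_s$ with unipotent radical $C_{\bU}(s)$. Lemma \ref{lem:uniform} and Corollary \ref{cor:mackey} give
\[
f(su)=\sum_\eta c_{s,\eta}\Ind_{C_{N_\eta}(s)}^{C_U(s)}(1)(u)\qquad(u\in C_U(s)),
\]
with $c_{s,\eta}\in\mathbb{Z}[\zeta,1/p]$. The centraliser of $s$ in $\Sigma U$ is $\Sigma C_U(s)$, and $\Sigma$ normalises $C_{N_\eta}(s)$. So by Lemma \ref{lem:induce} the induced character on the right equals $\Ind_{\Sigma N_\eta}^{\Sigma U}(1_{sN_\eta})(su)$. Each $p'$-element of $\Sigma U$ is conjugate to exactly one element of $\Sigma$. Hence
\[
\Res^G_{\Sigma U}f=\frac{1}{|\Sigma|}\sum_{s\in\Sigma}\ \sum_\eta\ \sum_{\theta\in\Irr(\Sigma)}c_{s,\eta}\,\theta(s)^{-1}\Ind_{\Sigma N_\eta}^{\Sigma U}(\theta),
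\]
and we conclude by \ref{pa:descent}.
\end{proof}

\section{Two Examples}\label{sec:examples}

\begin{pa}
For $x\in W^F$ put $f_x=\Ind_{U\cap{}^xU}^U(1)$. Thus $f_x(u)$ is the number of fixed points of $u$ on the cell $BxB/B$. These are the characters which appear when a principal series is restricted to $U$.
\end{pa}

\begin{prop}
Let $G=\mathrm{SU}_3(q)$ and let $Q$ be the Green function of a torus of order $q^2-q+1$. Then $\Res^G_UQ$ is not in the span of the $f_x$. If $q$ is even, it is not an integral combination of permutation characters of $U$.
\end{prop}

\begin{proof}
Let $Z$ be the centre of $U$, which has order $q$. The values of $Q$ at $1$, on $Z\setminus\{1\}$ and on $U\setminus Z$ are $-(q+1)(q^2-1)$, $q+1$ and $1$ respectively \cite{Enn63}. The $f_x$ are the trivial and regular characters, which are constant on $U\setminus\{1\}$. This proves the first statement.

Let $\psi\neq1$ be a character of $Z$. There is an irreducible character $\varphi$ of $U$ equal to $q\psi$ on $Z$ and to $0$ elsewhere. The values above give $\langle Q,\varphi\rangle_U=-(q+1)$. If $q$ is even, squaring in $U$ induces the norm map $\mathbb{F}_{q^2}\cong U/Z\to Z\cong\mathbb{F}_q$. Therefore
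\[
\sum_{u\in U}\varphi(u^2)=q^2\bigl(1-(q+1)\bigr)=-|U|.
\]
So $\varphi$ has Frobenius--Schur indicator $-1$, and its multiplicity in any permutation character is even. But $q+1$ is odd.
\end{proof}

\begin{prop}
Let $\bG$ be simple of type $\mathrm{G}_2$ and let $p>3$. Then there is a Green function whose restriction to $U$ is not in the span of the $f_x$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be the short and long simple roots, with reflections $s$ and $t$. For $J\subseteq\{a,b\}$ let $\xi_J$ take the value $3/4$ on the roots in $J$ and $5/4$ on the other simple roots. Then $\sum_J(-1)^{|J|}\gamma_{\xi_J}$ is the indicator function of the regular unipotent elements. The indicator function of all unipotent elements also lies in $\Green(G)$, since the trivial character is uniform. By Theorem \ref{thm:green}, $\Green(G)$ thus contains the indicator function $h$ of the non-regular unipotent elements.

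Suppose that $\Res^G_Uh=\sum_xc_xf_x$. Evaluating at a regular element gives $c_1=0$.

The Springer fibre of a subregular element consists of one line of type $s$ and three disjoint lines of type $t$, each meeting the first in one point. The component group $\mathfrak{S}_3$ of the centraliser permutes the three lines faithfully \cite[\S6.3, \S7.5]{Slo80}. So the number $k$ of $F$-stable lines of type $t$ takes each of the values $0$, $1$ and $3$ on subregular elements of $G$. Conjugating in $G$, we may move any rational point of the fibre to $\bB$. We then count the rational points of the fibre according to their position relative to $\bB$, and obtain:
\[
\begin{array}{lll}
\bB\text{ only on the line of type }s:&q(c_s+kc_{st})=1&(k=0,1,3),\\[2pt]
\bB\text{ only on a line of type }t:&q(c_t+c_{ts}+(k-1)c_{tst})=1&(k=1,3),\\[2pt]
\bB\text{ on two lines}:&q(c_s+c_t+(k-1)c_{st})=1&(k=1,3).
\end{array}
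\]
Hence $c_s=c_{ts}=q^{-1}$ and $c_t=c_{st}=c_{tst}=0$.

Now take $1\neq u\in X_{2a+b}$. All $U$-conjugates of $u$ lie in $uX_{3a+b}X_{3a+2b}$. So $f_x(u)=0$ unless $x^{-1}(2a+b)$ is positive, that is, unless $x\in\{1,s,t,st,ts,tst\}$. For $x=s$ and $x=ts$, the group $U\cap{}^xU$ contains the normal subgroup $X_{2a+b}X_{3a+b}X_{3a+2b}$ of $U$. Hence $f_s(u)=q$ and $f_{ts}(u)=q^2$. This gives $h(u)=1+q$, whereas $h(u)=1$.
\end{proof}

\end{document}
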